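\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Garnier and Neumann systems with infinitely many degrees of freedom:\\
Novikov products and almost periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the complementary Garnier and Neumann systems with infinitely many
degrees of freedom and arbitrary data of finite energy. The Novikov polynomial
becomes an infinite product, and the spectral curve may have infinite genus
and infinitely many double points. We find an explicit condition on the
frequencies which is necessary and sufficient for all solutions to be
asymptotically almost periodic. When it fails, a generic solution is not
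asymptotically almost periodic. For squared frequencies $j^\kappa$ the
condition reads $\kappa\ge2/9$ (Garnier) and $\kappa\ge2/5$ (Neumann). As an
application we obtain the long-time behaviour of all finite-energy solutions
of the Cazenave-Haraux-Weissler wave equation in dimension at most six.
\end{abstract}

\section{Introduction}

The Neumann system, the Garnier system and their Rosochatius reductions are
eigenvalue equations for a Schr\"odinger operator whose potential is built
from the eigenfunctions themselves. With finitely many degrees of freedom the
potential solves a stationary KdV equation, and the systems are integrated by
finite-gap theory \cite{DMN,Mos,Mum}. Kostov \cite{K} treated them in a
unified way. Starting from a nonsingular finite-gap potential, he expressed
their quasi-periodic solutions through the Novikov polynomial and gave
$2\times2$ Lax pairs. Here we remove both restrictions, finite genus and
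nonsingularity, and determine exactly how much of the quasi-periodicity
survives.

Infinite Neumann systems attached to periodic potentials appear in
\cite{MT,DLT}, where the frequencies are supplied by the potential. The
infinite Garnier system with prescribed frequencies is the abstract wave
equation $v''+Av+\|v\|^2v=0$ of Cazenave, Haraux and Weissler \cite{CHW1},
a model for the cubic string (see \cite{Har}). They found commuting integrals
and proved that orbits are precompact under a separation assumption on the
eigenvalues of $A$. For simple eigenvalues they showed that quasi-periodic
solutions are dense in a small ball. The asymptotics for two modes are
described in \cite{CHW2}. For the related Kirchhoff-Pohozaev equation, recent
papers \cite{CKV,BHMP} give commuting integrals, bounds on Sobolev norms and
integrability of finite reductions. We know of no earlier description of the
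long-time behaviour of all solutions of the infinite Garnier or Neumann system.

Let $\sigma(A)$ be the set of squared frequencies. Put $\epsilon=1$ for the
Garnier system and $\epsilon=0$ for the Neumann system. Call a bounded
interval $I=(\alpha,\beta)\subset(1,\infty)$ {\it admissible} if its marked
end belongs to $\sigma(A)$, the marked end being $\alpha$ for $\epsilon=1$ and
$\beta$ for $\epsilon=0$. Our condition is that for every sequence of disjoint
admissible intervals $I_n=(\alpha_n,\beta_n)$
\begin{equation}
\sum_n\alpha_n^{\epsilon}|I_n|<\infty\quad\Longrightarrow\quad
\sum_n\alpha_n^{-3/2}\sum_{a\in\sigma(A)\cap I_n}
\sqrt{(a-\alpha_n)(\beta_n-a)}<\infty . \label{C}
\end{equation}
The main result is Theorem \ref{T3}. If (\ref{C}) holds, every finite-energy
solution approaches an almost periodic solution at each end of the time axis,
in the energy norm. If (\ref{C}) fails, a Baire generic solution does so at
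neither end. For every $A$ with compact resolvent, bounded below, all orbits
are precompact and quasi-periodic solutions are dense in the whole phase space.

We use ideas from the following sources:
\begin{itemize}
\item Lax pairs, Novikov polynomials and Jacobi's polynomial construction
\cite{K,Mum};
\item products of complex Green functions in Widom domains \cite{Wid,SY}, and
the use of entire functions to test uniqueness of inversion \cite{Yud};
\item the shift on the isospectral torus caused by eigenvalues \cite{PY,EMT};
\item the rotation number as the argument of a Weyl solution \cite{JM}.
\end{itemize}
The known almost periodicity theorems for reflectionless operators
\cite{SY,BLY} assume a homogeneous spectrum or the direct Cauchy theorem, and
the Widom condition alone is not enough in general \cite{VY}. Our spectra need
not be homogeneous and may have infinitely many isolated points, so we prove
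directly what is needed.

Section 2 contains the systems and their Lax representation, and section 3 the
Novikov products. In section 4 we linearize the flow and find its asymptotics
under a Widom condition. In section 5 we show that (\ref{C}) is sufficient and
necessary, and give examples.

\section{The dynamical systems and their $2\times2$ Lax representation}

Let $\cal H$ be an infinite-dimensional real Hilbert space and $A$ a
self-adjoint operator in $\cal H$, bounded below, with compact resolvent. The
multiplicities of its eigenvalues are arbitrary and are never counted. Fix
$c_0$ with $A+c_0\ge1$. The energy space consists of the pairs
$z=(\xi,\xi_x)\in{\rm Dom}(A+c_0)^{1/2}\times\cal H$. As usual in this subject
the time is denoted by $x$. Both systems have the form
\begin{equation}
-\xi_{xx}+u(x)\xi=A\xi . \label{sys}
\end{equation}

(i) The Garnier system ($\epsilon=1$) has $u=-2\|\xi\|^2$. Its phase space $X$
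is the energy space.

(ii) The Neumann system ($\epsilon=0$) has
$u=\langle A\xi,\xi\rangle-\|\xi_x\|^2$. Its phase space $X$ is the closed
subset $\|\xi\|=1$, $\langle\xi,\xi_x\rangle=0$, which is invariant because
$(\|\xi\|^2)_{xx}=2u(\|\xi\|^2-1)$.

The nonlinearity is Lipschitz on bounded sets, and the energy
\[
H=\|\xi_x\|^2+\langle A\xi,\xi\rangle+\epsilon\|\xi\|^4
\]
is conserved. So we have a continuous global flow on $X$, and $u$ is bounded
and continuous along each solution.

The projection of $\xi$ onto an eigenspace solves a linear equation with a
scalar coefficient. Call the eigenvalue {\it active} if this projection is not
identically zero. We number the active eigenvalues
$a_\epsilon<a_{\epsilon+1}<\dots$, with last index $g\le\infty$, and denote
the projections by $\xi_j$. The Gram matrix $\Gamma_j(x)$ of $\xi_j,\xi_{jx}$
never vanishes, and $f_j=\det\Gamma_j\ge0$ is constant. If $f_j=0$, then
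$\xi_j$ is a fixed unit vector times a real function $y(x)$.

A complex Hilbert space, regarded as a real one, gives the stationary vector
nonlinear Schr\"odinger equation and the complex Neumann system. For $f_j>0$
the lengths $\psi_j=\|\xi_j\|$ satisfy
$\psi_{jxx}=(u-a_j)\psi_j+f_j/\psi_j^3$, which gives the
Rosochatius-Wojciechowski and Rosochatius systems.

Following \cite{K}, up to signs, we put
\begin{equation}
\begin{pmatrix}U&V\\V&W\end{pmatrix}=
\begin{pmatrix}\epsilon&0\\0&\epsilon(\lambda-u)-\|\xi\|^2\end{pmatrix}
+\sum_j\frac{\Gamma_j}{a_j-\lambda}. \label{UVW}
\end{equation}
Differentiation gives
\begin{equation}
U_x=2V,\qquad V_x=W+(u-\lambda)U,\qquad W_x=2(u-\lambda)V, \label{Lax}
\end{equation}
that is, $L_x=[M,L]$ with
\[
L=\begin{pmatrix}-V&U\\-W&V\end{pmatrix},\qquad
M=\begin{pmatrix}0&1\\u-\lambda&0\end{pmatrix}.
\]
Hence the meromorphic function $D(\lambda)=UW-V^2$ is an integral of motion.
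As $\lambda\to-\infty$,
\begin{equation}
D=\lambda-\frac H\lambda+o(\lambda^{-1})\quad(\epsilon=1),\qquad
D=\frac1\lambda+\frac H{\lambda^2}+o(\lambda^{-2})\quad(\epsilon=0).
\label{Das}
\end{equation}

It follows that {\it the set of points of $X$ with a given function $D$ is
compact}. Indeed, $H$ is constant on it, so it is bounded. Along a weakly
convergent sequence $\xi$ converges in $\cal H$, and $U,V,W$ converge because
$(A-\lambda)^{-1}$ is compact. The weak limit therefore lies in $X$ and has
the same $D$, hence the same $H$. Thus the energy norms converge, and the
convergence is strong.

\section{Novikov products}

\subsection{Solutions in terms of the auxiliary spectrum}

Suppose first that $g<\infty$ and that all $\xi_j\ne0$ at the point
considered. Since $U$ increases between its poles, its zeros are
$\mu_j\in(a_{j-1+\epsilon},a_{j+\epsilon})$, $j=1,\dots,g$, where
$a_{g+1}=\infty$. The polynomial $R=D\prod(a_j-\lambda)^2$ is monic of degree
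$2g+1$. It satisfies $R(a_j)\ge0$ because $f_j\ge0$, and $R(\mu_j)\le0$
because $D=-V^2$ there. A small perturbation of lower degree makes these signs
strict, so the roots $\lambda_0\le\dots\le\lambda_{2g}$ of $R$ are real and
\begin{equation}
\lambda_{2j}\le a_{j+\epsilon}\le\lambda_{2j+1},\qquad
\lambda_{2j-1}\le\mu_j\le\lambda_{2j}, \label{inter}
\end{equation}
with $\lambda_{2g+1}=\infty$. We call $[\lambda_{2j},\lambda_{2j+1}]$ the bands
and $[\lambda_{2j-1},\lambda_{2j}]$ the lacunae. We have
\begin{equation}
U=\frac{1}{(a_0-\lambda)^{1-\epsilon}}
\prod_{j\ge1}\frac{\mu_j-\lambda}{a_j-\lambda},\qquad
D=\frac{\lambda-\lambda_0}{(a_0-\lambda)^{2-2\epsilon}}
\prod_{j\ge1}\frac{(\lambda_{2j-1}-\lambda)(\lambda_{2j}-\lambda)}
{(a_j-\lambda)^2}, \label{prod}
\end{equation}
the factors with $a_0$ being absent for $\epsilon=1$. The numerator of $U$ is,
up to sign, the Novikov polynomial. Comparison with (\ref{Das}) gives, for
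$\epsilon=1$ and $\epsilon=0$ respectively,
\begin{equation}
\begin{split}
2H+c_0^2&=(\lambda_0+c_0)^2+\sum_{j\ge1}\big[(\lambda_{2j-1}+c_0)^2+
(\lambda_{2j}+c_0)^2-2(a_j+c_0)^2\big],\\
H-a_0&=(a_0-\lambda_0)+\sum_{j\ge1}(2a_j-\lambda_{2j-1}-\lambda_{2j}).
\end{split} \label{trace}
\end{equation}
All terms on the right are nonnegative. Let $K_j=[a_j,\lambda_{2j}]$ for
$\epsilon=1$ and $K_j=[\lambda_{2j-1},a_j]$ for $\epsilon=0$. Then $K_j$
contains the $j$th lacuna, and
\begin{equation}
|\lambda_0|+\sum_{j\ge1}(a_j+c_0)^{\epsilon}|K_j|\le C, \label{gaps}
\end{equation}
where $C$ depends only on $c_0$ and an upper bound for $H$.

Approximate an arbitrary point of $X$ by points of this kind, using initial
segments of its list of active eigenvalues. Along a subsequence each
$\lambda_i$ and $\mu_j$ converges, and by (\ref{gaps}) the tails of the
products are uniformly close to $1$. So (\ref{inter}), (\ref{prod}) and
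(\ref{gaps}) hold for every solution and every $x$. The $\lambda_i$ are
determined by $D$ and the $a_j$, so they do not depend on $x$. Residues and
expansions at $\lambda=-\infty$ give
\begin{equation}
\begin{split}
\|\xi_j(x)\|^2&=\frac{\mu_j(x)-a_j}{(a_0-a_j)^{1-\epsilon}}
\prod_{k\ge1,\,k\ne j}\frac{\mu_k(x)-a_j}{a_k-a_j}\qquad(j\ge1),\\
u(x)&=\lambda_0+\sum_{j\ge1}(\lambda_{2j-1}+\lambda_{2j}-2\mu_j(x)).
\end{split}\label{sol}
\end{equation}

\subsection{Spectral interpretation}

Let $E$ be the union of the bands of positive length, that is, the closure of
$\{\lambda\in\R:D>0\}$. Put $\Omega=\C\setminus E$, and let $S$ be the set of
active eigenvalues lying in $\Omega$. A point of $S$ is a collapsed band. By
(\ref{inter}) it occurs exactly twice among the $\lambda_i$, so it cancels in
$D$. Hence $D$ is holomorphic in $\Omega$ and negative on $\Omega\cap\R$. The
branch $w=\sqrt{-D}$ which is positive near $-\infty$ is holomorphic and
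nonzero in $\Omega$, real on $\Omega\cap\R$ and imaginary on $E$.

Conversely, an active eigenvalue $a_j$ which is not a pole of $D$ belongs to
$S$. The matrix (\ref{UVW}) has nonnegative imaginary part for
$\im\lambda>0$, and $D/U$ is the value of its sesquilinear form on the vector
$(-V/U,1)$. So $D/U$ is a Herglotz function. At an $x$ with $\xi_j(x)\ne0$ it
vanishes at $a_j$, and $D(a_j)=-\|\xi_j\|^2(D/U)'(a_j)<0$.

By (\ref{Lax}) the functions $m_\pm=(V\mp w)/U$ satisfy $m_x+m^2=u-\lambda$.
So $\Psi_\pm=\exp\int_0^xm_\pm$ solve $-\Psi_{xx}+u\Psi=\lambda\Psi$, and
\begin{equation}
\Psi_+\Psi_-=\frac{U(x,\lambda)}{U(0,\lambda)},\qquad
\frac{\Psi_+}{\Psi_-}=\exp\Big(-2\int_0^x\frac{w(\lambda)}{U(x',\lambda)}\,dx'\Big).
\label{Psi}
\end{equation}
For large negative $\lambda$, $U$ is positive and bounded, so $\Psi_\pm$
decays exponentially at $\pm\infty$. By analytic continuation $\Psi_\pm$ are
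the Weyl solutions, and $\pm m_\pm$ are Herglotz functions, meromorphic in
$\Omega$. Their poles in $\Omega$ are simple and are zeros of $U$. At a zero of
$U$ in $\Omega\setminus S$ we have $V=\pm w\ne0$, so exactly one of them has a
pole. For real $\mu\in\Omega$ let $n(x,\mu)\in\{0,\pm1\}$ be the order of the
pole of $m_+$ at $\mu$ minus that of $m_-$.

Let $s=a_j\in S$. Then $f_j=0$, and the mode is given by a real function $y$.
Where $y(x)\ne0$ we have $m_\pm(x,s)=y_x/y$. Let $\lambda\to s$ in Weyl's
identity
$\int_{-\infty}^x|\Psi_-|^2=-|\Psi_-(x)|^2\im m_-/\im\lambda$ and use Fatou's
lemma. We obtain
\begin{equation}
\frac{|\partial_\lambda m_-|}{1+m_-^2}(x,s)\ge
\frac{1}{y^2+y_x^2}\int_{-\infty}^xy^2dx' , \label{sph}
\end{equation}
and by continuity this bound on the spherical derivative holds for all $x$.
The same bound holds for $m_+$ with the integral over $(x,\infty)$. Thus $y$
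and $y_{xx}$ belong to $L^2(\R)$, and $y,y_x\to0$ at $\pm\infty$. We call such
modes {\it solitons}. We have proved the following.

\begin{theorem}\label{T1}
Every solution of the Garnier or Neumann system has a precompact orbit in $X$
and satisfies (\ref{inter}), (\ref{prod}), (\ref{gaps}) and (\ref{sol}). The
set $S$ consists of the active eigenvalues which are not poles of $D$, and the
corresponding modes tend to zero as $x\to\pm\infty$.
\end{theorem}

\section{Baker-Akhiezer function of infinite genus}

\subsection{Three estimates}

Call a function on $\C$ {\it small} if the mean of its modulus over the disc
$|\lambda|<r$ is $o(\sqrt r)$ as $r\to\infty$.

(a) Let $v\ge0$ be harmonic off $\R$, with $v(\bar\lambda)=v(\lambda)$. For
real $t$ its mean over $|\lambda-t|<r$ is at most $Cv(t+ir)$. This is immediate
for $|\im\lambda|$ and for a Poisson kernel, and follows in general by
integration. If $v$ is also subharmonic in this disc, then $v\le4Cv(t+ir)$ for
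$|\lambda-t|\le r/2$.

(b) Let $v\ge0$ be continuous, subharmonic in $\C$ and small, and let it
vanish on $[0,\infty)$ outside a set of finite length. Then $v=0$. Indeed,
$v^*(r)=\max_{|\lambda|=r}v$ is $o(\sqrt r)$. If $\cal R$ is the set of radii
of the circles on which $v$ has a zero, the Beurling-Tsuji estimate
\cite[Ch.~III]{Ts} states that
\[
v^*(\rho)\le Cv^*(r)\exp\Big(-\frac12\int_{{\cal R}\cap[2\rho,r/2]}\frac{dt}t\Big),
\qquad r>4\rho .
\]
The right side is $O(r^{-1/2}v^*(r))$ and tends to zero.

(c) Take non-overlapping intervals $[e_k^-,e_k^+]$ in the union of the
lacunae, points $c_k$ in them, and the product
\begin{equation}
P(\lambda)=\prod_k\frac{c_k-\lambda}{\sqrt{(e_k^--\lambda)(e_k^+-\lambda)}}
=\exp\int\frac{\eta(t)\,dt}{t-\lambda}. \label{P}
\end{equation}
Here $\eta=\pm\frac12$ on the intervals and $\eta=0$ elsewhere. Then
\begin{equation}
\int_{\{t>0:\,|P(t)|>3\}}(1+t)^\epsilon dt<\infty,\qquad
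\frac1{r^2}\iint_{|\lambda|<r}|P^{-1}-1|\le\frac C{\sqrt r}\quad(r\ge1),
\label{Pest}
\end{equation}
with $C$ independent of the $c_k$.

For the first bound let $t\in[2^n,2^{n+1}]$ with $n$ large. The part of $\eta$
outside $[2^{n-1},2^{n+2}]$ contributes at most $\frac12$ to $\log|P(t)|$. The
Hilbert transform is bounded in $L^2$, so the measure of those $t$ for which
$|P|>3$ is at most a constant times the length of the lacunae in
$[2^{n-1},2^{n+2}]$. Now sum over $n$ using (\ref{gaps}).

For the second bound write
\[
P^{-2}=\prod_k\frac{e_k^--\lambda}{c_k-\lambda}\cdot
\prod_k\frac{e_k^+-\lambda}{c_k-\lambda}=(1-F_1)(1+F_2).
\]
By interlacing, $F_1,F_2$ are Cauchy transforms of positive measures whose
masses do not exceed the total length of the lacunae. So the means of $|F_i|$
are $O(1/r)$. Since $\re P\ge0$, we have
$|P^{-1}-1|^2\le|P^{-2}-1|\le|F_1|+|F_2|+|F_1F_2|$, and the bound follows.

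\subsection{Linearization of the flow}

Let $\gamma(\lambda,\mu)$ be the Green function of $\Omega$, taken to be zero
if either point lies in $E$. It is continuous up to $E$, which is a locally
finite union of intervals. Put $\lambda_*=\lambda_0-1$. For the rest of this
section we assume that the solution satisfies the Widom condition
\begin{equation}
\sum_{j\ge1}\ \max_{[\lambda_{2j-1},\lambda_{2j}]}\gamma(\cdot,\lambda_*)<\infty .
\label{Wid}
\end{equation}
It is automatic for $g<\infty$. It implies
$\sum_{s\in S}\gamma(s,\lambda_*)<\infty$, since each $s\in S$ is the left end
of a lacuna.

For $\mu\ge\lambda_0$ and nonreal $\lambda$, Harnack's inequality in
$\C\setminus[\lambda_0,\infty)$ gives
$\gamma(\lambda,\mu)\le C_\lambda\gamma(\lambda_*,\mu)$, with
$C_{ir}=O(\sqrt r)$. By (a) and (\ref{Wid}) the tails of
$\sum_j\gamma(\cdot,\mu_j)$ tend to zero locally uniformly in $\C$, uniformly
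in the $\mu_j$. Each term is small, so the sum is small by dominated
convergence.

Let $b(\lambda,\mu)$ be holomorphic for $\im\lambda>0$, with modulus
$e^{-\gamma(\lambda,\mu)}$, and positive for large negative $\lambda$. Values
on $\R$ are limits from above. Let $\omega_t(\mu)$ be the harmonic measure of
$E\cap(-\infty,t)$ in $\Omega$ at $\mu$. The Cauchy-Riemann equations give,
for distinct real $t,\mu\in\Omega$,
\begin{equation}
\arg b(t,\mu)=\pi\omega_t(\mu)-\pi{\bf1}_{\{\mu<t\}}. \label{argb}
\end{equation}
Define
\[
B(x,\lambda)=\prod_\mu b(\lambda,\mu)^{n(x,\mu)},\qquad Y=BU,\qquad
T(\lambda)=\prod_{s\in S}b(\lambda,s).
\]

Consider the function $h_x=\log|\Psi_+/\Psi_-|-\log|B(x,\cdot)/B(0,\cdot)|$,
extended symmetrically to $\im\lambda<0$. Near a real $\mu\in\Omega$ write
$\Psi_\pm=\Phi_\pm(x)/\Phi_\pm(0)$, where $\Phi_\pm$ is a solution with
holomorphic nonvanishing Cauchy data. The zeros of $\Phi_\pm(x,\cdot)$ are the
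poles of $m_\pm(x,\cdot)$. So the singularities cancel, and $h_x$ is harmonic
in $\Omega$. Near $e\in E$ the ratio $\Psi_+/\Psi_-$ is meromorphic in
$\sqrt{\lambda-e}$, and it is unimodular on $E$. So $h_x$ is continuous in
$\C$ and vanishes on $E$.

By (\ref{prod}),
\begin{equation}
G:=U/w=P/\sqrt{\lambda_0-\lambda}, \label{G}
\end{equation}
where $P$ is the product (\ref{P}) over the lacunae with $c_j=\mu_j(x)$. Hence
(\ref{Psi}) and (\ref{Pest}) show that $h_x+2x\re\sqrt{-\lambda}$ is small.
Applying (b) to $|h_x-xh_1|$ we get $h_x=xh_1$. The same argument shows that
$h_1$ depends only on $E$. Write $-h_1/2=\im p$, where $p$ is holomorphic for
$\im\lambda>0$ and imaginary for large negative $\lambda$. Then
\begin{equation}
\Psi_+(x,\lambda)^2=e^{2ixp(\lambda)}\,\frac{Y(x,\lambda)}{Y(0,\lambda)},
\label{BA}
\end{equation}
because both sides have the same modulus and are positive for large negative
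$\lambda$. This is the formula for the Baker-Akhiezer function.

Let $\Delta_k$ be the bounded components of $\R\setminus E$. On $\Delta_k$ the
function $\re p$ is a constant $\nu_k$. At a zero of $U$ in
$\Delta_k\setminus S$ the arguments of $B$ and $U$ both jump by $\pm\pi$. So
$Y/|Y|$ is constant on each component of $\Delta_k\setminus S$. Let $\chi_k$
and $\tau_k$ be the values of $Y/|Y|$ and $T/|T|$ on the leftmost component.
Since $\Psi_+$ is real on $\Delta_k$, (\ref{BA}) gives
\begin{equation}
\chi_k(z(x))=e^{-2i\nu_kx}\chi_k(z(0)). \label{lin}
\end{equation}
The sequence $\chi=(\chi_k)$ is the Abel map.

\subsection{Uniqueness of inversion}

Let $\cal T$ be the set of points of $X$ which have the given function $D$ and
no solitons. Its points all have the poles of $D$ as their active eigenvalues,
so $\cal T$ is compact and invariant. Their lacunae of positive length are the
$\bar\Delta_k$, so they satisfy (\ref{Wid}). We show that {\it on $\cal T$ the
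Abel map determines the matrix (\ref{UVW})}.

Let $z,\tilde z\in\cal T$ have the same $\chi$. Put $\rho=\tilde B/B$ and
\[
Z=G\tilde G\,(\rho+\rho^{-1}-2).
\]
On $\R\setminus E$ we have $\rho\,\tilde U/U>0$ away from zeros and poles, so
$Z$ is real there. Inside $E$ the functions $G,\tilde G$ are imaginary and
$|\rho|=1$, so $Z$ is real there too. The functions $GB^{\pm1}$ and
$\tilde G\tilde B^{\pm1}$ have no poles in $\R\setminus E$. By reflection $Z$
is holomorphic in $\C$ except at the endpoints $e$ of $E$, where by (\ref{G})
it has at most simple poles.

If $e$ is one of the $\mu_j$ or $\tilde\mu_j$ of the adjacent $\Delta_k$, then
$G\tilde G$ is bounded near $e$. Otherwise $\tilde U/U>0$ on $\R\setminus E$
near $e$, so $\rho>0$ there, $\rho\to1$, and the residue is zero. Thus $Z$ is
entire.

The function $\log^+|Z|$ is small, since $\log^+|G|$, $\log^+|\tilde G|$ and
$\log|\rho|$ are. By (\ref{Pest}), $|Z(t)|\le C/t$ for all $t>0$ outside a set
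of finite length. By (b), $Z$ is bounded, hence constant, hence zero. So
$\rho=1$, and $\tilde U/U$ does not change sign on any $\Delta_k$. This means
that $\tilde\mu_j=\mu_j$ for all $j$, and $\tilde U=U$. By (\ref{lin}) the same
holds at all times. Then $V=U_x/2$ and $W=(D+V^2)/U$ coincide as well.

\subsection{Asymptotics of the solutions}

By Theorem \ref{T1}, all limit points of $z(x)$ at $\pm\infty$ lie in $\cal T$.
Let $z_N=z(x_N)\to z_\infty$ with $x_N\to\pm\infty$. We claim that for every
continuous compactly supported $\vartheta$ on $\R$ which vanishes on $E$,
\begin{equation}
\sum_\mu n_N(\mu)\vartheta(\mu)\ \to\ \sum_\mu n_\infty(\mu)\vartheta(\mu)
\mp\sum_{s\in S}\vartheta(s). \label{div}
\end{equation}
A zero of $U_\infty$ in $\Omega\setminus S$ is simple. It is the limit of
exactly one zero of $U_N$, at which $V/w$ eventually has the same sign. Zeros
which approach $E$ contribute nothing in the limit. It remains to examine a
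small disc about a point $s\in S$. Let $x_N\to+\infty$; the other case is
symmetric.

Let $l\in\{0,1\}$ be the order of the zero of $U_\infty$ at $s$. The two
functions $m_{\pm,\infty}$ have together $l$ poles in the disc. On its
boundary $U_N$ and $m_{\pm,N}$ converge uniformly. If $y(x_N)\ne0$, then $U_N$
has one pole and $l+1$ zeros in the disc, and each zero is a pole of just one
of $m_{\pm,N}$. If $y(x_N)=0$, it has $l$ zeros, which give at most $2l$
poles. In both cases $m_{\pm,N}$ have together at most $l+1$ poles, and these
tend to $s$.

Let $Q_N$ be the monic polynomial vanishing at the poles of $m_{-,N}$ in the
disc. Along a subsequence on which its degree is constant, the pair
$(Q_N,Q_Nm_{-,N})$ converges uniformly in the disc. So $m_{-,N}$ has at least
as many poles as its limit, and the same is true of $m_{+,N}$. If $m_{-,N}$
had exactly as many, the limit pair would have no common zero. Its spherical
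derivative at $s$ would then stay bounded, contrary to (\ref{sph}). So
$m_{-,N}$ has one extra pole and $m_{+,N}$ has none. This proves (\ref{div}).

Because the tails are uniformly small, (\ref{div}) applies to
$\vartheta=\gamma(\lambda,\cdot)$ and gives
\begin{equation}
B_N\to T^{\mp1}B_\infty,\qquad \chi_k(z_N)\to\tau_k^{\mp1}\chi_k(z_\infty).
\label{limB}
\end{equation}
The first limit holds for $\im\lambda>0$. It holds also at every real point
other than the $\lambda_i$ and the zeros of $U_\infty$, since near such a point
$\log|B_N|$ is uniformly bounded by (a), and reflection and Vitali's theorem
apply. The second limit follows. The same proof, without the points of $S$,
shows that $\chi$ is continuous on $\cal T$, and so is $B(a_j)$ when $f_j>0$.

A continuous function is {\it asymptotically almost periodic} (a.a.p.) at
$\pm\infty$ if it differs from a Bohr almost periodic function by $o(1)$
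there. We work at $+\infty$. Bohr's theorem on mean motion (see \cite{JT})
says that the argument of an almost periodic function bounded away from zero is
a linear function plus an almost periodic one. Consequently a continuous square
root of an a.a.p.\ function bounded away from zero is a.a.p.

By section 4.3, an entry of $\Gamma_j$, restricted to $\cal T$, is a
continuous function of $\chi$. Extend it to a continuous function $\Theta$ on
the whole product of circles. By compactness, (\ref{lin}) and (\ref{limB}),
this entry of $\Gamma_j(x)$ equals
\[
\Theta\big((\tau_k\chi_k(z(0))e^{-2i\nu_kx})_k\big)+o(1),\qquad x\to+\infty .
\]
So $\Gamma_j$ is a.a.p. In the same way $B(x,a_j)$ is a.a.p.\ when $f_j>0$.

We now recover the modes. Solitons tend to zero. If $f_j=0$ and
$a_j\notin S$, then $(y+iy_x)^2$ is linear in $\Gamma_j$. Its modulus is the
trace of $\Gamma_j$, which is positive on the compact level set of $D$. So
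$y+iy_x$ is a.a.p. If $f_j>0$, then $a_j$ is interior to $E$, $\|\xi_j\|$ is
bounded away from zero, and
\[
m_+(x,a_j)=\frac{\langle\xi_j,\xi_{jx}\rangle+i\sqrt{f_j}}{\|\xi_j\|^2},\qquad
\Psi_+(x,a_j)^2=e^{2ixp(a_j)}\frac{B(x,a_j)\|\xi_j(x)\|^2}{B(0,a_j)\|\xi_j(0)\|^2}.
\]
Here $p(a_j)$ is real and $|B|=1$. So $\Psi_+(\cdot,a_j)$ and its derivative
are a.a.p. Since $\xi_j$ is a combination of the real and imaginary parts of
$\Psi_+$, the pair $(\xi_j,\xi_{jx})$ is a.a.p.

The orbit is precompact, so the expansion of $z(x)$ in modes converges
uniformly in $x$. Hence $z=z^++o(1)$ with $z^+$ almost periodic. Along a
suitable sequence of almost periods, the translates of $z$ converge to $z^+$.
So $z^+$ is a solution and lies in $\cal T$. If $S$ is empty, the orbit itself
lies in $\cal T$, and the argument applies on all of $\R$ with no error term.
If $S$ is not empty, a nonzero mode tends to zero, and $z$ is not almost
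periodic. Finally, (\ref{lin}) and (\ref{limB}) give
$\chi_k(z^\pm(x))=\tau_k^{\pm1}\chi_k(z(x))$. Using (\ref{argb}), we arrive at
the following statement.

\begin{theorem}\label{T2}
Let a solution $z$ satisfy (\ref{Wid}). Then its Baker-Akhiezer function is
given by (\ref{BA}), and there are almost periodic solutions $z^\pm$ with
$z(x)-z^\pm(x)\to0$ in the energy norm as $x\to\pm\infty$. They are related by
\[
\chi_k(z^+(x))=\chi_k(z^-(x))\exp\Big(2\pi i\sum_{s\in S}\omega_t(s)\Big),
\qquad t\in\Delta_k .
\]
The solution $z$ is almost periodic if and only if it has no solitons.
\end{theorem}

\section{The condition on the frequencies}

For $I=(\alpha,\beta)$ put $\varphi_I(t)=\sqrt{(t-\alpha)(\beta-t)}$ on $I$,
and $\varphi_I=0$ elsewhere.

\subsection{Sufficiency}

We show that (\ref{C}) implies (\ref{Wid}) for every solution. We may assume
$g=\infty$. Write $\gamma=\gamma(\cdot,\lambda_*)$ and $e_0=\min E$. If only
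finitely many $\Delta_k$ are present, the Schwarz-Christoffel formula gives
\begin{equation}
2\frac{\partial\gamma}{\partial\lambda}=
\frac{P(\lambda)}{P(\lambda_*)}\,
\frac{\sqrt{e_0-\lambda_*}}{(\lambda_*-\lambda)\sqrt{e_0-\lambda}}, \label{SC}
\end{equation}
where $P$ is the product (\ref{P}) over the $\bar\Delta_k$ and the $c_k$ are
the critical points. In general, open the $\Delta_k$ one after another. The
Green functions increase to $\gamma$, and along a subsequence the critical
points and the products converge. So (\ref{SC}) always holds.

By (\ref{gaps}) and (\ref{Pest}) there is an open set $O\subset\R$ which
contains all the $K_j$ and the set $\{t>0:|P(t)|>3\}$, and satisfies
$\int_O(1+|t|)^\epsilon dt<\infty$. A large $t\notin O$ is interior to $E$, and
by (\ref{SC}) the normal derivative of $\gamma$ at $t$ is at most $Ct^{-3/2}$.
The Poisson representation shows that $\gamma(t+ir)/r$ decreases in $r$. So
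(a) gives
\begin{equation}
\gamma(\lambda)\le Ct^{-3/2}|\lambda-t|,\qquad|\lambda-t|\le2 . \label{lip}
\end{equation}

Let $\epsilon=1$; for $\epsilon=0$ exchange left and right in what follows.
Consider the components $J=(\alpha',\beta')$ of $O$ which contain some $K_j$.
Each contains finitely many of them. Discarding finitely many components, we
may assume that $\alpha'$ is large and $|J|\le1$. Let $\alpha$ be the least
$a_j$ in $J$, and let $l=\alpha-\alpha'$. Then $\gamma$ vanishes on
$[\alpha',\alpha]$. By (\ref{lip}) with $t=\alpha'$, we have
$\gamma\le Cl\alpha^{-3/2}$ in the disc $|\lambda-\alpha|\le l$. In this disc
slit along $[\alpha',\alpha]$, the harmonic measure of the circle at a real
point $t>\alpha$ is $\frac4\pi\arctan\sqrt{(t-\alpha)/l}$. Using this for
$t-\alpha\le l$ and (\ref{lip}) for $t-\alpha>l$, we find for
$\alpha\le t<\beta'$
\[
\gamma(t)\le C\alpha^{-3/2}\sqrt{(t-\alpha)|J|}\le C\alpha^{-3/2}\varphi_I(t),
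\qquad I=(\alpha,\alpha+2|J|).
\]

The components $I_n$ of the union of these intervals $I$ are disjoint and
admissible, and $\sum\alpha_n^\epsilon|I_n|<\infty$. Enlarging an interval
increases $\varphi_I$. The $K_j$ lie between distinct pairs of consecutive
active eigenvalues, and $\varphi_{I_n}$ is monotone on each side of the
midpoint of $I_n$. Therefore, apart from finitely many terms, the sum
(\ref{Wid}) is at most
\[
C\sum_n\alpha_n^{-3/2}\Big(|I_n|+2\sum_{a\in\sigma(A)}\varphi_{I_n}(a)\Big),
\]
which is finite by (\ref{C}).

\subsection{Necessity}

Call $z\in X$ {\it regular} if $1\le g<\infty$, all $\xi_j\ne0$, $D$ has a
nonzero residue at each $a_j$, and $V(\mu_j)\ne0$ for all $j$. Regular points
are dense. Indeed, take the sum of any finite number (at least two) of
eigenspaces, and in it $\xi$ with all $\xi_j\ne0$ and $a_j+\|\xi\|^2\ne0$. The
remaining conditions say that certain polynomials in $\xi_x$ do not vanish.
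None of these is identically zero: use $\xi_x=0$ for the residues and
$\xi_x=(A-\mu_j)^{-1}\xi$ for $V(\mu_j)$. The latter vector is orthogonal to
$\xi$ when $\epsilon=0$.

A regular solution has no solitons and finitely many frequencies $\nu_k$,
$p(a_j)$, so it is quasi-periodic. The same density argument shows that for
each eigenvalue $a$ the open set ${\rm Res}_aD\ne0$ is dense. Hence the points
without solitons form a residual set.

{\it A bounded phase.} For rational $t'<t$ outside $\sigma(A)$ let $X_{t',t}$
be the open set on which $D(t')>0>D(t)$. These sets cover the regular points,
because $a_\epsilon\in E$ and $D(\mu_1)<0$. Fix one of them. Let $\phi$ be the
Pr\"ufer angle,
\[
\phi_x=\cos^2\phi+(t-u)\sin^2\phi,\qquad\phi(0)=0 .
\]
For every nonzero real solution $y$ of $-y_{xx}+uy=ty$, the increment of
$\arg(y_x+iy)$ over $[0,x]$ differs from $\phi(x)$ by less than $\pi$. The
function
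\[
\delta(z)=\sup_{x,x'\ge0}|\phi(x+x')-\phi(x)-\phi(x')|
\]
is lower semicontinuous on $X$.

On a level set of $D$ in $X_{t',t}$, the value of $m_+=(V-w)/U=W/(V+w)$ at
$\lambda=t$ is a continuous map to $\R\cup\{\infty\}$. If the solution is
a.a.p.\ at $+\infty$, so is the unimodular function $(m_++i)/(m_+-i)$, whose
argument is $2\arg(y_x+iy)$ for some $y$. By Bohr's theorem
$\delta(z)<\infty$.

Suppose now that (\ref{C}) fails. We shall show that every regular
$z\in X_{t',t}$ with $U(t)\ne0$ is a limit of points $z_N$ with
$\delta(z_N)\to\infty$. Such $z$ are dense in $X_{t',t}$, so each set
$\{\delta\le C\}$ is nowhere dense there. It follows that the solutions which
are a.a.p.\ at $+\infty$ form a meagre set. Reversing $x$ gives the same at
$-\infty$.

{\it Adding solitons.} Let $I_n$ violate (\ref{C}). Moving their unmarked ends
slightly inwards, we may assume that their closures are disjoint. Choose
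finite blocks of indices, tending to infinity with $N$, such that
\begin{equation}
\sum\nolimits'\alpha_n^\epsilon|I_n|\to0,\qquad
\sum\nolimits'\alpha_n^{-3/2}\sum_{a\in\sigma(A)}\varphi_{I_n}(a)\to\infty ,
\label{block}
\end{equation}
where a prime restricts $n$ to the $N$th block. With $\ell=\sum'|I_n|$ put
\[
D_N=D\,\frac{\lambda-\lambda_{2g}+\ell}{\lambda-\lambda_{2g}}
\prod\nolimits'\frac{\lambda-\beta_n}{\lambda-\alpha_n}\quad(\epsilon=1),\qquad
D_N=D\prod\nolimits'\frac{\lambda-\alpha_n}{\lambda-\beta_n}\quad(\epsilon=0).
\]
For large $N$ the $I_n$ are new components of $\R\setminus E_N$. From now on
$\omega_t$ refers to $E_N$.

Add to the list of the $a_j$ the marked ends of these intervals and all
eigenvalues inside them. The latter cut each $I_n$ into subintervals. Add to
the $\mu_j$ one interior point of each subinterval, in such a way that the sum
of $\omega_t$ over the new points is at least $\sum'\max_{I_n}\omega_t-1$. Let
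$g_N$ be the total number of points $\mu$.

We now use Jacobi's construction. Define $U_N$ by (\ref{prod}). Let $V_N$ be a
polynomial of degree less than $g_N$ divided by $\prod(a_j-\lambda)$, with
$V_N(\mu)^2=-D_N(\mu)$ at every $\mu$. At the old points we keep the sign of
$V$. At the new ones we take $V_N=-w_N$, so that they are poles of $m_+$. Put
$W_N=(D_N+V_N^2)/U_N$; it has no poles at the points $\mu$.

The coefficient of $(a_j-\lambda)^{-1}$ in the resulting matrix has a positive
first entry, by interlacing. Its determinant is a positive multiple of $f_j$
for old eigenvalues and zero for new ones. So it is the Gram matrix of two
vectors in the eigenspace. For $\epsilon=1$ we have $D_N=\lambda+O(1/\lambda)$,
which makes the polynomial part of $W_N$ equal to $\lambda+\|\xi\|^2$. For
$\epsilon=0$ we have $U_N\sim-1/\lambda$, $V_N=O(\lambda^{-2})$ and $W_N\to-1$,
which gives the constraints. So the matrix is (\ref{UVW}) for a point
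$z_N\in X$. Its solitons are exactly the eigenvalues inside the $I_n$.

By (\ref{trace}) and (\ref{block}), $H(z_N)\to H(z)$. A weak limit $z'$ of a
subsequence contains only the old modes. It has the same $U$, $D$ and
$V(\mu_j)$ as $z$, hence the same matrix (\ref{UVW}) and the same energy. So
the convergence is strong, and an orthogonal operator commuting with $A$ takes
$z'$ to $z$. Applying this operator to the $z_N$, we have $z_N\to z$.

{\it The phase shift.} Along the solution with data $z_N$ put
\[
\Sigma(x)=\sum\nolimits'\sum_{\mu\in I_n}n(x,\mu)\,\omega_t(\mu).
\]
Exclude the isolated values of $x$ at which $U_N(x,t)=0$. Continue the
arguments in (\ref{BA}) from large negative $\lambda$ to $\lambda=t$ through
the upper half-plane. Since $\Psi_{+x}+i\Psi_+=(m_++i)\Psi_+$ never vanishes
and $\im m_+\ge0$, the limit of $\arg\Psi_+$ differs from $\phi(x)$ by at most
$2\pi$. The argument of $U_N$, and that of each of the at most $g$ factors of
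$B$ from the old lacunae, is bounded by $\pi$. By (\ref{argb}),
\[
|2\phi(x)-2\nu x-\pi(\Sigma(x)-\Sigma(0))|\le C_g,\qquad\nu=\re p(t),
\]
with $C_g$ independent of $N$. For fixed $N$ the function $\Sigma$ is bounded,
so $\phi(x)/x\to\nu$. From $|\phi(kx)-k\phi(x)|\le k\delta(z_N)$ we get
$|\phi(x)-\nu x|\le\delta(z_N)$ for $x\ge0$.

By construction $\Sigma(0)\ge\sum'\max_{I_n}\omega_t-1$. A limit point of the
orbit at $+\infty$ has at most one zero of $U$ in each $I_n$. By (\ref{div})
the corresponding limit of $\Sigma$ is at most
$\sum'\max_{I_n}\omega_t-\sum_{s\in S}\omega_t(s)$. Hence
\begin{equation}
2\delta(z_N)\ge\pi\sum_{s\in S}\omega_t(s)-\pi-C_g . \label{defect}
\end{equation}

Finally, for large $N$ the set $E_N$ lies in $[\lambda_0,\infty)$ and contains
a fixed interval about $t'$. Comparison with the harmonic measure of this
interval in $\C\setminus[\lambda_0,\infty)$ gives
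$\omega_t(\lambda)\ge c\,\alpha_n^{-3/2}|\im\lambda|$ for
$|\lambda-\alpha_n|\le2$, with $c>0$ independent of $N$ and $n$. Take the disc
of radius $|I_n|$ about the midpoint of $I_n$, with $\R\setminus I_n$ removed.
The harmonic function $\re\sqrt{(\lambda-\alpha_n)(\beta_n-\lambda)}$ is at
most $C|\im\lambda|$ on its boundary, with an absolute constant $C$. By the
maximum principle, $\omega_t\ge c'\alpha_n^{-3/2}\varphi_{I_n}$ on $I_n$. Now
(\ref{block}) and (\ref{defect}) give $\delta(z_N)\to\infty$.

Together with Theorem \ref{T2}, sections 5.1 and 5.2 prove the main result.

\begin{theorem}\label{T3}
Consider the Garnier or the Neumann system for a self-adjoint operator $A$,
bounded below, with compact resolvent. The quasi-periodic solutions are dense
in $X$. Moreover:

(i) If (\ref{C}) holds, every finite-energy solution satisfies the conclusions
of Theorem \ref{T2}. In particular it is asymptotic at $\pm\infty$ to almost
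periodic solutions. For a residual set of data the solution is itself almost
periodic.

(ii) If (\ref{C}) fails, then for a residual set of data the solution is
asymptotically almost periodic at neither $+\infty$ nor $-\infty$.
\end{theorem}

\subsection{Examples}

{\bf Example 1} Consider the counting bound
\begin{equation}
\#\big(\sigma(A)\cap[t,t+t^{-\theta}]\big)=O(t^{\theta+3/2}),\qquad t\to\infty .
\label{count}
\end{equation}
With $\theta=\epsilon$ it implies (\ref{C}). Indeed,
$|I_n|\le\alpha_n^{-\theta}$ for large $n$, and then the $n$th term of the
second series in (\ref{C}) is $O(\alpha_n^\theta|I_n|)$.

For $\sigma(A)=\{j^\kappa:j\ge1\}$ the left side of (\ref{count}) is
$O(1+t^{1/\kappa-1-\epsilon})$, so (\ref{C}) holds if
$1/\kappa\le2\epsilon+5/2$. Otherwise take $I_n$ near $2^n$, of length
$n^{-2}2^{-n\epsilon}$. The terms of the second series are of order
$n^{-4}2^{n(1/\kappa-2\epsilon-5/2)}$, and (\ref{C}) fails. Thus {\it all
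solutions are asymptotically almost periodic if and only if $\kappa\ge2/9$ for
the Garnier system, and $\kappa\ge2/5$ for the Neumann system}. In particular
the exponent in (\ref{count}) cannot be increased when $\theta=\epsilon$.

\medskip
{\bf Example 2} The equation of Cazenave, Haraux and Weissler
\[
v_{tt}-\Delta v+\Big(\int v^2\Big)v=0
\]
is the Garnier system for $\xi=v/\sqrt2$. Take a closed Riemannian manifold, or
a smooth bounded domain with the Dirichlet condition, of dimension $d$. The
number of eigenvalues below $\lambda$, with multiplicity, is
$c\lambda^{d/2}+O(\lambda^{(d-1)/2})$ \cite{Hor,See}. So an interval
$[\lambda,\lambda+1]$ contains $O(\lambda^{(d-1)/2})$ of them, and Theorem
\ref{T3}(i) applies for $d\le6$. For the Neumann system it applies for $d\le4$.
On the standard sphere and torus the eigenvalues are integers, and it applies
in every dimension.

\medskip
{\bf Example 3} Smoother data allow denser spectra. Let $q\ge0$ be an integer,
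$\theta=\epsilon+q$, and
$z\in{\rm Dom}(A+c_0)^{(q+1)/2}\times{\rm Dom}(A+c_0)^{q/2}$. For finite $g$,
expansion of $\log D$ at infinity expresses
$\sum(\lambda_i+c_0)^{\theta+1}-2\sum(a_j+c_0)^{\theta+1}$ as a polynomial in
moments of the $\Gamma_j$ which are bounded by the norm of $z$ in this space.
As in (\ref{trace}), the contributions of all $j\ge1$ have one sign. So
(\ref{gaps}) holds with the exponent $\theta$, and the estimates of (c) and of
section 5.1 hold with the weight $t^\theta$. Hence (\ref{count}) implies
(\ref{Wid}) for this solution. For the wave equation of Example 2 this covers
$d\le2q+6$.

\medskip
{\bf Example 4} The Garnier system with the opposite sign, $u=2\|\xi\|^2$,
reduces to its complementary Neumann system. Consider a nonzero solution on
$\R$ with $\|\xi\|$ bounded. The formulas for $H$, (\ref{UVW}) and (\ref{Lax})
hold with $\epsilon=-1$, and $D=\lambda+H/\lambda+o(1/\lambda)$. As in section
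2, the orbit is precompact.

Let $a_1$ be the lowest active eigenvalue. On $(-\infty,a_1)$ the function
$\sup_xU(x,\lambda)$ increases continuously from $-1$ to $+\infty$. Let $a_0$
be its zero. Since $U(\cdot,a_0)\le0$ has a bounded second derivative, $U$ and
$V$ tend to zero together along some sequence of times. So $D(a_0)=0$, and by
(\ref{Lax}) $U(\cdot,a_0)=-y^2$ for a real solution $y$ of $-y_{xx}+uy=a_0y$.
The vector $(y,(A-a_0)^{-1/2}\xi)$ has norm one and satisfies (\ref{sys}) for
$a_0\oplus A$. It therefore solves the Neumann system, with $q=1$ in Example
3. Under (\ref{count}) with $\theta=1$, each of its modes is a.a.p. By
precompactness the original solution is a.a.p.\ in the energy norm.

\section{Conclusions}

The description of the Garnier and Neumann systems by Novikov polynomials
extends to all finite-energy solutions with infinitely many degrees of
freedom. Quasi-periodicity is replaced by asymptotic almost periodicity, which
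holds for all solutions exactly when the frequencies satisfy (\ref{C}). The
obstruction comes from clusters of high frequencies, which can carry many
solitons at little cost in energy while shifting the phases of the low modes by
a large amount. Operators with continuous spectrum are not treated here, and
for the sign of Example 4 we have given only a sufficient condition.

\end{document}
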